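\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Rlim}{Rlim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\title{Intersections of adelic groups in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

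\begin{document}

\begin{abstract}
Let $X$ be an excellent scheme of dimension $n$, and let $\A_I(F)$, for $I\subseteq\{0,\dots,n\}$, be the Beilinson--Parshin adelic groups of a quasi-coherent sheaf $F$. Parshin asked whether $\A_I(F)\cap\A_J(F)=\A_{I\cap J}(F)$. We prove this formula in every dimension, for sheaves satisfying Serre's condition $(S_2)$, on proper varieties, on proper arithmetic schemes, and on all varieties over an uncountable field. The proof rests on the prime-by-prime structure of cotorsion flat modules. More generally, we give an exactness criterion for the faces of the cube of adelic groups, which identifies the obstruction to the formula. As an application, any $p+2$ codimensions suffice to compute the $p$th cohomology of a vector bundle on a proper Cohen--Macaulay variety.
\end{abstract}

\maketitle

\section*{Introduction}

The ring of adeles of a smooth curve contains the function field and the product of the completed local rings, and these two subrings meet in the ring of regular functions. Adeles in higher dimension were introduced by Parshin \cite{Par76} and Beilinson \cite{Bei80}; a full account is given by Huber \cite{Hub91}. To a quasi-coherent sheaf $F$ on a scheme $X$ of dimension $n$, and a subset $I$ of $[0,n]=\{0,\dots,n\}$, one attaches a group $\A_I(F)$ by completing and localizing along the chains of points whose codimensions are the elements of $I$. One sets $\A_\varnothing(F)=\HH^0(X,F)$. In good cases all these groups embed in $\A_{[0,n]}(F)$, and a question of Parshin (see \cite{FP99,BG13}) asks whether
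\begin{equation}\tag{$*$}\label{formula}
\A_I(F)\cap\A_J(F)=\A_{I\cap J}(F).
\end{equation}

For projective surfaces, \eqref{formula} goes back to Fimmel and Parshin \cite{FP99}. Budylin and Gorchinskiy \cite{BG13} proved it for regular surfaces over an uncountable field, and gave a counterexample over a countable field. The strongest results that we know of are due to Badulin \cite{Bad25}. He proves \eqref{formula} for locally free sheaves on normal projective surfaces and on regular projective threefolds over a countable field. For a class of excellent schemes of any dimension, he obtains the embeddings for flat sheaves and, on normal schemes, the case $I\cap J=I\setminus\{0\}$. An analogue of \eqref{formula} for the much smaller restricted adeles, which involve a single flag of ample divisors, was proved in all dimensions by Osipov \cite{Osi01}.

Our first goal is to answer the question in every dimension. We show (Theorem \ref{parshin}) that the embeddings exist and \eqref{formula} holds for all $I$ and $J$ if and only if $F$ satisfies Serre's condition $(S_2)$, provided that $X$ is equidimensional and of one of the following kinds:
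\begin{itemize}
\item $X$ is proper over a field, over $\Z$, or over a complete noetherian local ring;
\item $X$ is of finite type over an uncountable field.
\end{itemize}
In particular, \eqref{formula} holds for every vector bundle on every normal projective variety. For more general excellent schemes we determine the obstruction (Theorem \ref{obstruction}). It consists of the groups $\Ext^1_Y(K_Y,\cO_Y)$, where $Y$ runs over the integral closed subschemes of dimension at least two and $K_Y$ is the function field of $Y$.

The method comes from Thompson's work on minimal complexes of cotorsion flat modules \cite{Tho19}. By a theorem of Enochs \cite{Eno84}, such a module is a product of completed free modules, one for each prime. Thompson separates the factors by completion and colocalization, and so reduces questions about complexes to questions over residue fields. Adelic groups are products of the same shape (Lemma \ref{structure}); for affine schemes, resolutions by modules of this kind are studied in \cite{NY18,NT20}. We examine a complex of adelic groups at a point $x$ in two ways. The residue fields of the specializations of $x$ show that its low degree cohomology at $x$ survives colocalization. On the other hand, colocalization at $x$ kills every factor belonging to a proper specialization of $x$. Comparing the two gives Proposition \ref{key}, on which the results rest.

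This argument is not confined to intersections. The groups $\A_I(F)$ form a cube, and \eqref{formula} concerns its two-dimensional faces. After decomposing adelic groups in Section \ref{sec_decomposing}, we give in Section \ref{sec_exactness} an exactness criterion for faces of any dimension (Theorem \ref{criterion}). Section \ref{sec_intersections} specializes it to intersections, and relates the affine case to minimal cotorsion flat resolutions.

In Section \ref{sec_proper}, we verify the criterion for the schemes listed above. On a proper scheme we find that $(S_r)$ is equivalent to exactness of all faces of dimension at most $r$, and that any $r$ codimensions then compute $\HH^p(X,F)$ for $p\le r-2$ (Theorem \ref{selection}). This is an adelic counterpart of rank selection for Cohen--Macaulay posets \cite{Bac80}.

\section{Preliminaries}

Throughout, $X$ is a noetherian excellent scheme in which all maximal chains of irreducible closed subsets have the same finite length $n$. Integral closed subschemes inherit these properties, with their own dimension in place of $n$. For $x\in X$ we write $(\cO_x,\m_x,\kappa(x))$ for the local ring and set $c(x)=\dim\cO_x$. If $Y$ is the integral closed subscheme with generic point $x$, then $\dim Y=n-c(x)$ and $\dim\cO_{Y,y}=c(y)-c(x)$ for $y\in Y$. We use the convention $\max\varnothing=0$.

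\subsection{Complexes}
Complexes are indexed cohomologically. For a complex $C$, we denote by $\inf C$ the least $p$ with $\HH^p(C)\ne0$; it is $\infty$ if $C$ is acyclic.

\subsection{Skyscrapers and depth}\label{skyscrapers}
Let $M$ be an $\m_x$-torsion $\cO_x$-module. The sheaf $[M]_x$ has value $M$ on the open sets containing $x$, and value $0$ on the others. We call it a \emph{skyscraper at $x$}. It is quasi-coherent and flasque, and its stalks vanish outside the closure of $x$. If $N$ is coherent, then $\sHom(N,-)$ commutes with direct sums and
\[
\sHom(N,[M]_x)\cong[\Hom_{\cO_x}(N_x,M)]_x .
\]
We write $\kappa(x)$ also for $[\kappa(x)]_x$. This is the sheaf $K_Y$ of rational functions on the closure $Y$ of $x$.

An injective quasi-coherent sheaf is a direct sum of sheaves $[E(x)]_x$, where $E(x)$ is the injective hull of $\kappa(x)$, and it is injective among all $\cO_X$-modules \cite[II.7]{Har66}. For a quasi-coherent sheaf $F$, set
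\[
\depth F_x=\inf\RHom_{\cO_x}(\kappa(x),F_x).
\]
This is the first degree in which $[E(x)]_x$ occurs in the minimal injective resolution of $F$. We say that $F$ \emph{satisfies $(S_r)$} if $\depth F_x\ge\min\{r,c(x)\}$ for all $x\in X$. On a normal scheme, flat sheaves and reflexive coherent sheaves satisfy $(S_2)$.

\subsection{Cousin complexes}\label{cousin}
Let $Y\subseteq X$ be an integral closed subscheme. The Cousin complex of $\cO_Y$ is a complex $G$ of $\cO_Y$-modules, in degrees $0,\dots,\dim Y$, with $G^0=K_Y$. Its term $G^q$ is a direct sum of skyscrapers at points of codimension $q$ in $Y$, and the inclusion $\cO_Y\subseteq K_Y$ is a chain map $\cO_Y\to G$; see \cite[IV.2]{Har66}. Kawasaki proved that the Cousin complex of an excellent domain has finitely generated cohomology \cite[Theorem 1.1]{Kaw08}. Thus $G$ has coherent cohomology. This is our only use of excellence.

\subsection{Derived limits}\label{limits}
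Let $(C_\lambda)$ be an inverse system, indexed by a directed set, of complexes of abelian groups in nonnegative degrees. We write $\Rlim C_\lambda$ for the total complex of the Roos double complex, whose $a$th column is $\prod_{\lambda_0\le\dots\le\lambda_a}C_{\lambda_0}$. The functor $\Rlim$ is exact and commutes with products. An inverse system is \emph{pro-zero} if for each $\lambda$ some transition map into the $\lambda$th term vanishes. Such systems are closed under subobjects, quotients, and extensions. We use the following standard facts; see \cite{Jen72} and \cite[\S\S11--15]{Mar00}.
\begin{enumerate}
\item[(L1)] If $\inf C_\lambda\ge m$ for all $\lambda$, then $\inf\Rlim C_\lambda\ge m$.
\item[(L2)] If the system is constant with value $C$, then $\Rlim C_\lambda\simeq C$.
\item[(L3)] If each system $\HH^q(C_\lambda)$ is pro-zero, then $\Rlim C_\lambda$ is acyclic.
\item[(L4)] If $(N_\lambda)$ is a direct system in a Grothendieck category and $E$ is a complex of injectives in nonnegative degrees, then $\Rlim\Hom(N_\lambda,E)\simeq\Hom(\varinjlim N_\lambda,E)$.
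\end{enumerate}

\subsection{Cotorsion flat modules}
Let $(R,\m)$ be a noetherian local ring and let $T$ be the $\m$-adic completion of a free module $R^{(\Omega)}$. By the Artin--Rees lemma, the functor $M\mapsto\varprojlim_l(M/\m^lM)^{(\Omega)}$ is exact on finitely generated modules. Hence $T$ is flat, and for finitely generated $M$ one has
\begin{equation}\label{completed}
T\otimes_RM\cong\varprojlim_l\,(M/\m^lM)^{(\Omega)}.
\end{equation}
Over any commutative noetherian ring $R$, the cotorsion flat modules are the products $\prod_\p T_\p$ in which $T_\p$ is the completion of a free $R_\p$-module \cite{Eno84}.

\subsection{Adelic groups}\label{adeles}
Set $\A_\varnothing(F)=\Gamma(X,F)$. Let $I\subseteq[0,n]$ be nonempty, and put $I'=I\setminus\{\min I\}$. For coherent $F$ one defines, recursively,
\[
\A_I(F)=\prod_{c(x)=\min I}\ \varprojlim_l\ \A_{I'}\bigl([F_x/\m_x^lF_x]_x\bigr).
\]
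For quasi-coherent $F$ one takes the direct limit over the coherent subsheaves. Each $\A_I$ is then an additive functor that commutes with direct limits. These are the groups of \cite[\S2]{Hub91} for the set of chains with codimensions $I$. We abbreviate $\A_{\{0,1\}}$ to $\A_{01}$, and so on.

For $I\subseteq J$, the boundary map $\rho_{IJ}\colon\A_I\to\A_J$ is also defined recursively, starting from the identity of $\A_\varnothing$. If $\min J\in I$, it is induced by $\rho_{I'J'}$. Otherwise $I\subseteq J'$, and for coherent $F$ the components of $\rho_{IJ}$ are
\[
\A_I(F)\longrightarrow\A_I([F_x/\m_x^lF_x]_x)\xrightarrow{\ \rho_{IJ'}\ }\A_{J'}([F_x/\m_x^lF_x]_x).
\]
One has $\rho_{JL}\rho_{IJ}=\rho_{IL}$ for $I\subseteq J\subseteq L$.

\section{Decomposing adelic groups}\label{sec_decomposing}

We first put adelic groups in the form of Enochs' decomposition. The lemma shows in particular that $\A_I(\cO_X)$ is cotorsion flat when $X$ is affine and $I\neq\varnothing$. The exactness assertion is part of the basic theory \cite{Hub91}.

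\begin{lem}\label{structure}
Let $I\subseteq[0,n]$ be nonempty. The functor $\A_I$ is exact. There are completions $T_x$ of free $\cO_x$-modules, depending on $I$, and a natural map
\[
\theta_F\colon\A_I(F)\longrightarrow\prod_{c(x)=\min I}T_x\otimes_{\cO_x}F_x
\]
that is bijective for coherent $F$. If $D$ is a complex of quasi-coherent sheaves with coherent cohomology, then $\theta_D$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
We use induction on $|I|$. Fix $x$ with $c(x)=\min I$. The functor $\Phi(M)=\A_{I'}([M]_x)$ on $\cO_x$-modules of finite length is $\cO_x$-linear and exact: it is the identity if $I'=\varnothing$, and otherwise the inductive hypothesis applies. Put $\Phi_l=\Phi(\cO_x/\m_x^l)$. Right exactness gives $\Phi(M)\cong\Phi_l\otimes M$ whenever $\m_x^lM=0$. Therefore $\Phi_l$ is flat, hence free, over the artinian ring $\cO_x/\m_x^l$, and $\Phi_{l+1}/\m_x^l\Phi_{l+1}\cong\Phi_l$.

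Lifting a basis $\Omega$ of $\Phi_1$ step by step gives compatible isomorphisms $\Phi_l\cong(\cO_x/\m_x^l)^{(\Omega)}$. Set $T_x=\varprojlim\Phi_l$. For coherent $F$, formula \eqref{completed} yields
\[
\varprojlim_l\Phi(F_x/\m_x^lF_x)\cong T_x\otimes F_x .
\]
This defines the isomorphism $\theta_F$ and shows that $\A_I$ is exact on coherent sheaves. Passing to direct limits gives exactness, and the map $\theta_F$, in general. The source and target of $\theta$ are exact functors, so they commute with cohomology. The last assertion follows.
\end{proof}

Part (1) of the next lemma is a derived form of the colocalization formula \cite[Lemma 2.2(2)]{Tho19}.

\begin{lem}\label{vanishing}
\begin{enumerate}
\item Let $(R,\m)$ be a noetherian local ring, $T$ the completion of a free $R$-module, and $W$ a complex whose total cohomology is finitely generated. Then $\RHom_R(\kappa(\p),T\otimes_RW)=0$ for every prime $\p\ne\m$.
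\item Let $Y$ be an integral noetherian scheme, and let $Q$ be a bounded complex on $Y$ whose cohomology is coherent and vanishes at the generic point. Then $\RHom_Y(K_Y,Q)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): By truncation and flatness of $T$, we may assume that $W$ is a finitely generated module. Put $W_l=(W/\m^lW)^{(\Omega)}$. The transition maps of this tower are surjective, so \eqref{completed} gives an exact sequence
\[
0\to T\otimes_RW\to\prod_lW_l\to\prod_lW_l\to0 .
\]
An element of $\m\setminus\p$ acts invertibly on $\kappa(\p)$ and nilpotently on $W_l$. Thus $\RHom_R(\kappa(\p),W_l)=0$ for each $l$, and the claim follows.

(2): We may assume that $Q$ is a coherent sheaf. For a nonempty affine open set $U$, the group $\Ext^q_U(K_Y,Q)$ is a vector space over the function field and is killed by a nonzero function, so it vanishes. Hence the Ext sheaves vanish, and so do the global Ext groups.
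\end{proof}

We also need the values of $\A_I$ on skyscrapers.

\begin{lem}\label{on_skyscrapers}
Let $F$ be a skyscraper at $y$.
\begin{enumerate}
\item If $I$ has an element smaller than $c(y)$, then $\A_I(F)=0$.
\item If all elements of $I$ exceed $c(y)$, then $\A_I(F)\to\A_{I\cup\{c(y)\}}(F)$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N\subseteq F$ be coherent. Then $N_x=0$ for every $x\ne y$ with $c(x)\le c(y)$, which proves (1). Moreover $N_y$ has finite length. In the situation of (2) we thus have $\A_{I\cup\{c(y)\}}(N)=\A_I([N_y]_y)$, and the boundary map is induced by the inclusion $N\subseteq[N_y]_y$. Both the sheaves $N$ and the sheaves $[N_y]_y$ have directed union $F$. Taking the direct limit gives (2).
\end{proof}

\section{Exactness criteria for complexes of adelic groups}\label{sec_exactness}

A \emph{face} is a pair $(P,S)$ of disjoint subsets of $[0,n]$, and its \emph{dimension} is $|S|$. It determines a complex $C_{P,S}(F)$ with terms
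\[
C^p_{P,S}(F)=\bigoplus_{L\subseteq S,\ |L|=p}\A_{P\cup L}(F).
\]
The component of the differential from $L$ to $L\cup\{i\}$ is the boundary map, with the sign $(-1)^{|\{l\in L\,:\,l<i\}|}$. For a complex $D$ of sheaves, $C_{P,S}(D)$ denotes the total complex.

Let $F\to E$ be an injective resolution by quasi-coherent sheaves. We say that the face $(P,S)$ is \emph{exact for $F$} if
\[
\inf C_{P,S}(E)\ge|S|.
\]
If $P\ne\varnothing$, or if $F$ is flasque, then $C_{P,S}(F)\to C_{P,S}(E)$ is a quasi-isomorphism. The condition then says that the sequence
\[
0\to\A_P(F)\to\bigoplus_{i\in S}\A_{P\cup\{i\}}(F)\to\cdots\to\A_{P\cup S}(F)
\]
is exact. For $P=\varnothing$, let $\A^\bullet_S(F)$ be the complex with terms $\A^p_S(F)=C^{p+1}_{\varnothing,S}(F)$ for $p\ge0$. The kernel of the projection $C_{\varnothing,S}(E)\to\Gamma(X,E)$ is quasi-isomorphic to $\A^\bullet_S(F)[-1]$. So $(\varnothing,S)$ is exact for $F$ precisely when the connecting map
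\begin{equation}\label{comparison}
\HH^p(X,F)\longrightarrow\HH^p(\A^\bullet_S(F))
\end{equation}
is bijective for $p\le|S|-2$ and injective for $p=|S|-1$.

Two lemmas reduce the study of faces to residue fields.

\begin{lem}\label{reduction}
Let $(P,S)$ be a face and $y\in X$. If $c(y)\in S$, or if $P$ has an element smaller than $c(y)$, then $C_{P,S}(\kappa(y))$ is acyclic. Otherwise it is isomorphic to $C_{P_y,S_y}(\kappa(y))$, where $P_y$ and $S_y$ consist of the elements of $P$ and $S$ that exceed $c(y)$.
\end{lem}

\begin{proof}
We use Lemma \ref{on_skyscrapers}. If $P$ has an element smaller than $c(y)$, all terms vanish. Suppose that it has none. The summands for which $L$ has an element smaller than $c(y)$ vanish, so we may delete these elements from $S$. The boundary maps give an isomorphism
\[
C_{P_y,S_y}(\kappa(y))\longrightarrow C_{P_y\cup\{c(y)\},S_y}(\kappa(y)).
\]
If $c(y)\in S$, then $C_{P,S}(\kappa(y))$ is a shift of its cone. If $c(y)\notin S$, then $C_{P,S}(\kappa(y))$ is its source or its target.
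\end{proof}

The second lemma is an estimate of the kind used for complexes of flat modules by Foxby \cite{Fox79}.

\begin{lem}\label{estimate}
Let $(P,S)$ be a face and $m\in\Z\cup\{\infty\}$. Let $D$ be a complex in nonnegative degrees whose terms are direct sums of skyscrapers. Assume that
\[
q+\inf C_{P,S}(\kappa(y))\ge m
\]
whenever a nonzero skyscraper at $y$ occurs in $D^q$. Then $\inf C_{P,S}(D)\ge m$.
\end{lem}

\begin{proof}
The functor $M\mapsto C_{P,S}([M]_y)$ on $\m_y$-torsion modules is exact and commutes with direct limits. Each such module is a directed union of modules of finite length, so $\inf C_{P,S}([M]_y)\ge\inf C_{P,S}(\kappa(y))$. Since $C_{P,S}$ commutes with direct sums, we get $\inf C_{P,S}(D^q)\ge m-q$ for all $q$. The spectral sequence of the double complex gives the claim.
\end{proof}

The following comparison is the central step.

\begin{prop}\label{key}
Let $Y\subseteq X$ be an integral closed subscheme with generic point $x$. Let $(P,S)$ be a face such that all elements of $P\cup S$ exceed $c(x)$. Assume that
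\begin{equation}\label{hypothesis}
c(y)-c(x)+\inf C_{P,S}(\kappa(y))\ge|S|+1\quad\text{for all }y\in Y\setminus\{x\}.
\end{equation}
Then for $p<|S|$ one has
\[
\HH^p\bigl(C_{P,S}(\kappa(x))\bigr)\cong
\begin{cases}
0,&P\ne\varnothing;\\
\Ext^p_Y(K_Y,\cO_Y),&P=\varnothing.
\end{cases}
\]
\end{prop}

\begin{proof}
Write $C=C_{P,S}$ and $K=K_Y=\kappa(x)$. Let $G$ be the Cousin complex of $\cO_Y$. Choose a quasi-isomorphism $G\to E$, where $E$ is a complex of injective quasi-coherent $\cO_Y$-modules in nonnegative degrees. The nonzero coherent subsheaves $N\subseteq K$ form a directed set with union $K$. Consider the inverse systems
\[
D_N=\sHom_Y(N,G)\quad\text{and}\quad\widetilde D_N=\sHom_Y(N,E).
\]
By \ref{skyscrapers}, the terms of these complexes are direct sums of skyscrapers, and hence are flasque. We compute $\Rlim C(D_N)$ in two ways.

\emph{Step 1: Passing to the generic point.} Since $N_x=\kappa(x)$, the system $D^0_N$ is constant with value $K$. There is thus a degreewise split exact sequence of inverse systems
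\[
0\to D_N^{\ge1}\to D_N\to K\to0,
\]
which stays exact under $C$. The skyscrapers in $D^q_N$ lie at points $y\in Y$ with $c(y)-c(x)=q$. By \eqref{hypothesis} and Lemma \ref{estimate}, we have $\inf C(D_N^{\ge1})\ge|S|+1$. Now (L1), (L2), and the long exact sequence give
\begin{equation}\label{first_way}
\HH^p(\Rlim C(D_N))\cong\HH^p(C(K))\quad\text{for }p<|S|.
\end{equation}

\emph{Step 2: Replacing $D_N$ by $\widetilde D_N$.} Let $Q_N$ be the cone of $D_N\to\widetilde D_N$. It is acyclic on every open set on which $N$ is free. Choose a finite cover of $Y$ by nonempty affine open sets $U_a$, and fix $N$. For each $a$ there is a nonzero function $f_a$ on $U_a$ with $N|_{U_a}\subseteq f_a^{-1}\cO_{U_a}$. Extend $f_a^{-1}\cO_{U_a}$ to a coherent subsheaf of $K$ and add $N$. This produces $N_a\supseteq N$ that is free on $U_a$.

Put $N'=\sum_aN_a$. The map $Q_{N'}\to Q_N$ factors through each $Q_{N_a}$, so it induces zero on cohomology sheaves. The cohomology sheaves of $Q_N$ therefore form pro-zero systems.

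It follows that $\A_I(Q_N)$ has pro-zero cohomology for every $I$. For $I\ne\varnothing$ this holds because $\A_I$ is exact. For $I=\varnothing$ it follows from the hypercohomology spectral sequence, as $Q_N$ is a bounded below complex of flasque sheaves. By (L3), applied after a shift,
\begin{equation}\label{replace}
\Rlim\A_I(D_N)\simeq\Rlim\A_I(\widetilde D_N).
\end{equation}

\emph{Step 3: Colocalizing the factors.} Let $I$ be a nonempty subset of $P\cup S$. The complex $\widetilde D_N$ has coherent cohomology, because $N$ is coherent and $G$ has coherent cohomology. Lemma \ref{structure} gives
\[
\Rlim\A_I(\widetilde D_N)\simeq\prod_{c(y)=\min I}\Rlim\bigl(T_y\otimes_{\cO_y}(\widetilde D_N)_y\bigr).
\]
The factors with $y\notin Y$ are zero. Let $y\in Y$, and put $R=\cO_{Y,y}$ and $T=T_y\otimes_{\cO_y}R$. By \eqref{completed}, the module $T$ is the completion of a free $R$-module. As $T$ is flat and $N_y$ is finitely presented,
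\[
T_y\otimes_{\cO_y}(\widetilde D_N)_y\cong\Hom_R(N_y,T\otimes_RE_y),
\]
and $T\otimes_RE_y$ is a complex of injective $R$-modules. By (L4), the factor at $y$ is $\RHom_R(\kappa(x),T\otimes_RG_y)$. The domain $R$ has positive dimension, since $\min I>c(x)$. This factor thus vanishes by Lemma \ref{vanishing}(1). In view of \eqref{replace}, the complex $\Rlim\A_I(D_N)$ is acyclic.

\emph{Step 4: Conclusion.} Filter $C(D_N)$ by the cardinality of $L$. The subquotients are finite sums of shifts of the complexes $\A_{P\cup L}(D_N)$. If $P\neq\varnothing$, Step 3 shows that $\Rlim C(D_N)$ is acyclic. If $P=\varnothing$, only $L=\varnothing$ contributes, and \eqref{replace} and (L4) give
\[
\Rlim C(D_N)\simeq\Rlim\Hom_Y(N,E)\simeq\RHom_Y(K,G).
\]
The last complex is $\RHom_Y(K,\cO_Y)$, by Lemma \ref{vanishing}(2) applied to the cone of $\cO_Y\to G$. Comparison with \eqref{first_way} finishes the proof.
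\end{proof}

For consecutive codimensions, no hypothesis is needed.

\begin{cor}\label{consecutive}
Let $Y\subseteq X$ be an integral closed subscheme with generic point $x$, and let $S=\{c(x)+1,\dots,c(x)+s\}$ with $s\le\dim Y$. Then
\[
\HH^p\bigl(C_{\varnothing,S}(\kappa(x))\bigr)\cong\Ext^p_Y(K_Y,\cO_Y)\quad\text{for }p<s.
\]
\end{cor}

\begin{proof}
Let $y\in Y\setminus\{x\}$. If $c(y)\in S$, then $C_{\varnothing,S}(\kappa(y))$ is acyclic by Lemma \ref{reduction}. Otherwise $c(y)-c(x)\ge s+1$. In both cases \eqref{hypothesis} holds.
\end{proof}

Call a face $(P,S)$ \emph{$r$-bounded} if at most $r$ elements of $S$ exceed $\max P$. Every face of dimension at most $r$ is $r$-bounded.

\begin{thm}\label{criterion}
For an integer $r\ge1$, the following conditions are equivalent:
\begin{enumerate}
\item For every integral closed subscheme $Y\subseteq X$, one has $\Ext^p_Y(K_Y,\cO_Y)=0$ for $p<\min\{r,\dim Y\}$;
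\item Every $r$-bounded face $(P,S)$ is exact for every quasi-coherent sheaf $F$ such that
\begin{equation}\label{depth}
\depth F_y\ge|\{i\in S: i<c(y)\}|\quad\text{for all }y\in X.
\end{equation}
\end{enumerate}
These conditions always hold for $r=1$.
\end{thm}

Note that \eqref{depth} holds whenever $F$ satisfies $(S_{|S|})$.

\begin{proof}
$(1)\Rightarrow(2)$: We first show that
\begin{equation}\label{fields}
\inf C_{P,S}(\kappa(x))\ge|\{i\in S:i\ge c(x)\}|
\end{equation}
for all $x\in X$ and all $r$-bounded faces $(P,S)$. We use induction on the dimension of the closure $Y$ of $x$.

By Lemma \ref{reduction}, either the complex is acyclic, or $c(x)\notin S$ and we may replace $(P,S)$ by $(P_x,S_x)$. The new face is again $r$-bounded. Indeed, if $P_x\ne\varnothing$ then $\max P_x=\max P$, and if $P_x=\varnothing$ then every element of $S_x$ exceeds $\max P$. We may therefore assume that all elements of $P\cup S$ exceed $c(x)$.

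Let $y\in Y\setminus\{x\}$. If $c(y)\in S$, then $C_{P,S}(\kappa(y))$ is acyclic. In any case, the elements of $S$ smaller than $c(y)$ lie strictly between $c(x)$ and $c(y)$, so the inductive hypothesis gives
\[
\inf C_{P,S}(\kappa(y))\ge|S|-(c(y)-c(x)-1).
\]
This is \eqref{hypothesis}. If $P\ne\varnothing$, Proposition \ref{key} gives \eqref{fields} at once. If $P=\varnothing$, then $|S|\le\min\{r,\dim Y\}$, and \eqref{fields} follows from the proposition and (1).

Now let $F$ satisfy \eqref{depth}, and let $E$ be its minimal injective resolution. If $[E(y)]_y$ occurs in $E^q$, then $q\ge\depth F_y$. Adding \eqref{depth} and \eqref{fields} gives $q+\inf C_{P,S}(\kappa(y))\ge|S|$. By Lemma \ref{estimate}, the face is exact for $F$.

$(2)\Rightarrow(1)$: Let $x$ be the generic point of $Y$, and take $S$ as in Corollary \ref{consecutive} with $s=\min\{r,\dim Y\}$. The sheaf $\kappa(x)$ has infinite depth at every $y\ne x$, since its stalk is zero or some element of $\m_y$ acts invertibly on it. Hence $\kappa(x)$ satisfies \eqref{depth}. It is flasque, so (2) gives $\inf C_{\varnothing,S}(\kappa(x))\ge s$. The corollary now yields (1).

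Finally, a nonzero map $K_Y\to\cO_Y\subseteq K_Y$ is multiplication by a nonzero rational function. Its existence forces $\cO_Y=K_Y$, and so $\dim Y=0$. Thus (1) holds for $r=1$.
\end{proof}

We close the section by showing that the depth hypothesis cannot be omitted.

\begin{prop}\label{necessity}
Let $F$ be a quasi-coherent sheaf. If the face $(\{n\},\{0,\dots,s-1\})$ is exact for $F$ whenever $1\le s\le\min\{r,n\}$, then $F$ satisfies $(S_r)$.
\end{prop}

\begin{proof}
Fix such an $s$, and let $C$ be the functor attached to this face. It suffices to prove that $\depth F_y\ge s$ whenever $c(y)\ge s$.

Let $E$ be the minimal injective resolution of $F$. The summands at points $y$ with $c(y)\ge s$ form a subcomplex $E'$. By Lemmas \ref{reduction} and \ref{estimate}, the complex $C(E/E')$ is acyclic. By Lemma \ref{on_skyscrapers}(1), we have $C(E')=\A_n(E')$. Hence
\[
\HH^p(C(E))\cong\A_n(\HH^p(E')).
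\]
Suppose that $E'\ne0$, and let $p$ be the first degree in which it is nonzero. The cycles are essential in $E^p$, so $\HH^p(E')\ne0$. This sheaf contains a nonzero coherent sheaf $N$. The group $\A_n(N)$ is the product of the completed stalks of $N$ at the closed points, so it is nonzero. As $\A_n$ is exact, $\HH^p(C(E))\ne0$. Therefore $p\ge s$, as required.
\end{proof}

\section{Embeddings, intersections, and minimal resolutions}\label{sec_intersections}

We now apply Theorem \ref{criterion} to faces of dimension one and two.

\begin{thm}\label{intersections}
Let $F$ be a quasi-coherent sheaf on $X$.
\begin{enumerate}
\item If $F$ satisfies $(S_1)$, then $\A_I(F)\to\A_J(F)$ is injective for all $I\subseteq J$.
\item If $F$ satisfies $(S_2)$, then \eqref{formula} holds whenever $\max I\in J\cup\{0\}$.
\item If $F$ satisfies $(S_2)$, and $\Ext^1_Y(K_Y,\cO_Y)=0$ for every integral closed subscheme $Y$ with $\dim Y\ge2$, then \eqref{formula} holds for all $I$ and $J$.
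\end{enumerate}
\end{thm}

\begin{proof}
For (1), we may assume that $J=I\cup\{j\}$ with $j\notin I$. The face $(I,\{j\})$ is exact for $F$ by the case $r=1$ of Theorem \ref{criterion}, and this is the desired injectivity.

For (2) and (3), write $I\setminus J=\{i_1,\dots,i_a\}$ and $J\setminus I=\{j_1,\dots,j_b\}$. Set
\[
P(u,v)=(I\cap J)\cup\{i_1,\dots,i_u\}\cup\{j_1,\dots,j_v\}.
\]
The groups $\A_{P(u,v)}(F)$ form a rectangular diagram of injections. Formula \eqref{formula} says that the outer rectangle is cartesian, so it suffices to show that each small square is cartesian. This follows once the faces $(P(u-1,v-1),\{i_u,j_v\})$ are exact for $F$; see \eqref{comparison} when the first set is empty.

In (2) we have $i_u\le\max I\le\max P(u-1,v-1)$. These faces are then $1$-bounded, and Theorem \ref{criterion} applies with $r=1$. In (3) it applies with $r=2$.
\end{proof}

The hypothesis in (3) is the exact obstruction, and in the affine case it can be read off from a minimal complex. Recall from \cite[Theorem 5.2]{Tho19} that the pure-injective envelopes of a commutative noetherian ring $R$ and its cosyzygies form a minimal right cotorsion flat resolution $R\to B$. We write $B^p=\prod_\p T^p_\p$.

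\begin{thm}\label{obstruction}
For every integral closed subscheme $Y\subseteq X$ with $\dim Y\ge2$, the adelic groups of $Y$ satisfy
\begin{equation}\label{defect}
\frac{\A_{01}(\cO_Y)\cap\A_{02}(\cO_Y)}{\A_0(\cO_Y)}\cong\Ext^1_Y(K_Y,\cO_Y).
\end{equation}
Moreover, the following conditions are equivalent:
\begin{enumerate}
\item Formula \eqref{formula} holds for all $I$ and $J$ and all quasi-coherent sheaves satisfying $(S_2)$, on $X$ and on every integral closed subscheme of $X$;
\item $\Ext^1_Y(K_Y,\cO_Y)=0$ for every integral closed subscheme $Y$ with $\dim Y\ge2$.
\end{enumerate}
If $X=\Spec R$, they are also equivalent to:
\begin{enumerate}
\item[(3)] $T^1_\p=0$ for every prime $\p$ with $\dim R/\p\ge2$.
\end{enumerate}
\end{thm}

\begin{proof}
The sheaf $\cO_Y$ satisfies $(S_1)$ on $Y$, so the left side of \eqref{defect} makes sense. By definition, $\A_{\{0\}\cup L}(\cO_Y)=\A_L(K_Y)$ when $0\notin L$. The left side is therefore $\HH^1(C_{\varnothing,\{1,2\}}(K_Y))$. Corollary \ref{consecutive}, applied to the scheme $Y$, gives \eqref{defect}.

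The implication $(1)\Rightarrow(2)$ follows from \eqref{defect}. Condition (2) passes to integral closed subschemes, so Theorem \ref{intersections}(3) gives the converse.

For $(2)\Leftrightarrow(3)$ we recall a computation of Nakamura \cite[proof of Corollary 4.5]{Nak19}. The resolution $R\to B$ is pure exact. Hence $R/\p\otimes_RB$ resolves $R/\p$ by the cotorsion flat $R/\p$-modules $\prod_{\q\supseteq\p}T^p_\q/\p T^p_\q$. As $\kappa(\p)$ is flat over $R/\p$, this resolution computes $\Ext_{R/\p}(\kappa(\p),R/\p)$. By \cite[Lemma 2.2]{Tho19}, applying $\Hom_{R/\p}(\kappa(\p),-)$ leaves the complex with terms $T^p_\p/\p T^p_\p$. Its differential is zero, by the minimality criterion \cite[Theorem 3.5]{Tho19}. Thus
\[
\Ext^1_{R/\p}(\kappa(\p),R/\p)\cong T^1_\p/\p T^1_\p,
\]
and this vanishes if and only if $T^1_\p=0$.
\end{proof}

The counterexample of \cite{BG13} is an instance of the following.

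\begin{example}
Let $X=\Spec R$, where $R$ is a countable domain of dimension at least two with fraction field $K$. Choose nonzero elements $f_1,f_2,\dots$ such that each properly divides the next and every nonzero element of $R$ divides one of them. Then $K=\bigcup_lf_l^{-1}R$, so
\[
\Ext^1_R(K,R)\cong{\varprojlim}^1f_lR\cong\bigl(\varprojlim R/f_lR\bigr)/R.
\]
The inverse limit on the right is uncountable. By \eqref{defect}, we get $\A_{01}(\cO_X)\cap\A_{02}(\cO_X)\ne\A_0(\cO_X)$. In particular, \eqref{formula} fails on every affine variety of dimension at least two over a finite or countable field.
\end{example}

\section{Proper schemes and varieties}\label{sec_proper}

In this last section we compute the obstructions. By a \emph{base ring} we mean a complete noetherian local ring, such as a field, or an excellent Dedekind domain of dimension one, such as $\Z$.

\begin{prop}\label{examples}
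Let $Y$ be an integral scheme of dimension $d$.
\begin{enumerate}
\item If $Y$ is proper over a base ring, then all maximal chains of irreducible closed subsets of $Y$ have length $d$, and $\Ext^p_Y(K_Y,\cO_Y)=0$ for $p<d$.
\item If $Y$ is of finite type over an uncountable field and $d\ge2$, then $\Ext^1_Y(K_Y,\cO_Y)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1): Let $f\colon Y\to\Spec R$ be the structure map. Choose a dualizing complex $\omega_R$ such that $\RHom_R(R/\m,\omega_R)$ is concentrated in degree zero for every maximal ideal $\m$. For a Dedekind domain, take $\omega_R=R[1]$. Then
\begin{equation}\label{base}
\inf\RHom_R(\kappa(\p),\omega_R)\ge0\quad\text{for all }\p\in\Spec R.
\end{equation}
For nonmaximal $\p$, this follows from Lemma \ref{vanishing}(1) with $T=R$ in the complete case, and from $\Hom_R(\kappa(0),R)=0$ in the Dedekind case.

The complex $\omega_Y=f^!\omega_R$ is dualizing on $Y$. For $y\in Y$ the sheaf $\kappa(y)$ is flasque, so duality for proper morphisms \cite[VII.3]{Har66} gives
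\begin{equation}\label{duality}
\RHom_Y(\kappa(y),\omega_Y)\simeq\RHom_R(\kappa(y),\omega_R).
\end{equation}
The right side is a product of copies of $\RHom_R(\kappa(f(y)),\omega_R)$.

Represent $\omega_Y$ by a residual complex. Each $y$ contributes one summand $[E(y)]_y$, in a degree $\delta(y)$ that increases by one under immediate specialization \cite[V.7, VI.1]{Har66}. If $y$ is closed, then so is $f(y)$, and \eqref{duality} shows that $\delta(y)=0$. Hence all maximal chains have length $d$, and the residual complex starts with $K_Y$ in degree $-d$.

It follows that $M=\HH^{-d}(\omega_Y)$ is a nonzero coherent subsheaf of $K_Y$. Lemma \ref{vanishing}(2) applies to the cones of the maps
\[
\cO_Y\longleftarrow\cO_Y\cap M\longrightarrow M\longrightarrow\omega_Y[-d].
\]
Therefore $\RHom_Y(K_Y,\cO_Y)\simeq\RHom_Y(K_Y,\omega_Y)[-d]$. By \eqref{base} and \eqref{duality}, this complex has no cohomology in degrees below $d$.

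(2): Let $R$ be a finitely generated domain of dimension at least two over an uncountable field, with fraction field $K$. Then $\Ext^1_R(K,R)=0$. This is a theorem of Thorup for polynomial rings \cite[Theorem 13]{Thp15}, extended to the stated generality by Nakamura \cite[Corollary 4.4]{Nak19}. Also $\Hom_R(K,R)=0$. Applying this to the affine open subsets of $Y$, we see that the Ext sheaves of $K_Y$ with values in $\cO_Y$ vanish in degrees $0$ and $1$. The local-to-global spectral sequence gives the claim.
\end{proof}

By (1), an equidimensional scheme proper over a base ring satisfies our standing assumptions. So does an equidimensional scheme of finite type over a field. We can now answer Parshin's question.

\begin{thm}\label{parshin}
Let $X$ be an equidimensional scheme of dimension $n$ that is proper over a base ring, or of finite type over an uncountable field. For a quasi-coherent sheaf $F$, the following conditions are equivalent:
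\begin{enumerate}
\item The sheaf $F$ satisfies $(S_2)$;
\item The maps $\A_I(F)\to\A_{[0,n]}(F)$ are injective, and
\[
\A_I(F)\cap\A_J(F)=\A_{I\cap J}(F)\quad\text{for all }I,J\subseteq[0,n].
\]
\end{enumerate}
In particular, \textup{(2)} holds if $X$ is normal and $F$ is locally free.
\end{thm}

\begin{proof}
For $(1)\Rightarrow(2)$, combine Theorem \ref{intersections} with Proposition \ref{examples}. Conversely, (2) implies that every face $(\{n\},S)$ of dimension one or two is exact for $F$. Proposition \ref{necessity} then gives (1).
\end{proof}

The theorem of Beilinson and Huber \cite{Bei80,Hub91} says that the full complex $\A^\bullet_{[0,n]}(F)$ computes $\HH^*(X,F)$. On a proper scheme, any smaller set of codimensions computes an initial segment of the cohomology.

\begin{thm}\label{selection}
Let $X$ be an equidimensional scheme of dimension $n$ that is proper over a base ring. Let $F$ be a quasi-coherent sheaf and $r\ge1$. Then $F$ satisfies $(S_r)$ if and only if every face of dimension at most $r$ is exact for $F$. In this case, for every $S\subseteq[0,n]$ with $|S|=r$, the map
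\[
\HH^p(X,F)\longrightarrow\HH^p(\A^\bullet_S(F))
\]
is bijective for $p\le r-2$ and injective for $p=r-1$.
\end{thm}

\begin{proof}
By Proposition \ref{examples}(1), the conditions of Theorem \ref{criterion} hold for every $r$. This proves the forward implication, and Proposition \ref{necessity} proves the converse. The last assertion is exactness of the face $(\varnothing,S)$; see \eqref{comparison}.
\end{proof}

\begin{example}
Let $F$ be a vector bundle on a proper Cohen--Macaulay variety $X$, and let $i<j<k$ be any three codimensions. Omitting $F$ from the notation, we have
\[
\HH^0(X,F)=\A_i\cap\A_j\quad\text{and}\quad
\HH^1(X,F)\cong\frac{\A_{ij}\cap(\A_{ik}+\A_{jk})}{\A_i+\A_j}.
\]
The first formula is a case of Theorem \ref{parshin}. For the second, apply Theorem \ref{selection} with $S=\{i,j,k\}$, and send a cocycle in $\A_{ij}\oplus\A_{ik}\oplus\A_{jk}$ to its first component. This induces a surjection onto the displayed quotient. A class in the kernel has a representative with first component zero, and such a cocycle is a coboundary because $\A_{ik}\cap\A_{jk}=\A_k$.
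\end{example}

\end{document}
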